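# A polynomial threshold for convex position to maximize the number of $k$-holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-hole of a planar point set is an empty simple $k$-gon, not necessarily convex. Aichholzer et al. proved that convex position maximizes the number of $k$-holes among $n$-point sets once $n\ge 2(k-1)!\binom k4+k-1$. We replace this factorial threshold by $Ck^6$. We also show that convex position is not optimal for any $n$ between $k$ and $ck^4/\log^3k$, when $k$ is large. Finally, we roughly halve the exponent in the upper bound on the minimum number of $k$-holes.

## 1. Introduction

Let $S$ be a set of $n$ points in the plane, no three collinear. A *hole* is a simple polygon with vertices in $S$ and no point of $S$ in its interior. Let $H_k(S)$ be the number of holes with $k$ vertices. In convex position, $H_k(S)=\binom nk$. Let $n_0(k)$ be the least $N\ge k$ such that $H_k(S)\le\binom nk$ for every $S$ with $n\ge N$ points.

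**Previous results.** The cases $k=4,5$ were treated in [2, 3]. For general $k$, the best bounds I know are those of Aichholzer, Fabila-Monroy, González-Aguilar, Hackl, Heredia, Huemer, Urrutia, Valtr and Vogtenhuber [1]. They proved
$$n_0(k)\le 2(k-1)!\binom k4+k-1 .$$
They also showed that the double chain beats convex position when $k\ge cn$, for some constant $c<1$. This gives a linear lower bound on $n_0(k)$. Recent work on maximizing the number of holes, such as [11], concerns convex holes.

**New results.** Call a subset of $S$ *bad* if three of its points span a triangle with a point of $S$ in its interior. Let $b_i$ be the number of bad $i$-subsets. There are exactly $\binom nk-b_k$ convex $k$-holes.

**Theorem 1.** There is an absolute constant $C$ such that, for all $k\ge4$ and $n>Ck^6$,
$$H_k(S)\le\binom nk-\Big(1-\frac{Ck^6}{n}\Big)b_k .$$
In particular, $H_k(S)\le\binom nk$, with equality only in convex position.

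**Theorem 2.** There is an absolute constant $c>0$ such that, for all large $k$ and every $n$ with $k\le n\le ck^4/\log^3k$, some $n$-point set has more than $\binom nk$ $k$-holes.

Thus
$$\Omega(k^4/\log^3k)\le n_0(k)\le O(k^6).$$
The range of $k$ in which convex position is known to be optimal grows from order $\log n/\log\log n$ to order $n^{1/6}$, and it cannot extend beyond $n^{1/4+o(1)}$. I do not determine the exact exponent.

It is also shown in [1] that some $n$-point sets have only $O(n^{(k+1)/2}\log^{k-3}n)$ $k$-holes. For $k=4$, random sets improve this to $O(n^2\log n)$ [5]. We improve the bound for every $k\ge5$.

**Theorem 3.** For fixed $k\ge4$, the expected number of $k$-holes among $n$ independent uniform points in a square is $O(n^{1+\lfloor k/2\rfloor/2}\log^{k-3}n)$.

The proof of Theorem 1 has two main steps. First, half of the reflex vertices of a hole can be recovered from the other half and a few convex vertices (Section 3). Second, once the vertex set and its $r$ reflex vertices are fixed, a shattering argument leaves roughly $k^r$ possible holes (Section 4).

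**Standard tools.** We use the following facts.

* Shortest paths (*geodesics*) in a simple polygon are unique and bend only at reflex vertices. A locally shortest path is a geodesic.
* A *pseudo-triangle* is a simple polygon with exactly three convex vertices, its *corners*. Every simple polygon can be cut by diagonals into pseudo-triangles so that each reflex vertex is reflex in exactly one of them [10, Section 2].
* A vertex of a plane straight-line graph is *pointed* if one of its angles exceeds $\pi$. A connected such graph on $N\ge2$ points in general position, with $N_p$ pointed vertices, has at most $3N-3-N_p$ edges [10, Section 2]. This follows from Euler's formula, since each bounded face has at least three convex angles.
* Any $N$ points carry at most $2^{O(N)}$ plane straight-line graphs [4].

In Sections 2–6, all implied constants are absolute.

## 2. Darts and fans

A *dart* is a non-convex 4-hole, and its *tip* is its reflex vertex. The first lemma is implicit in [1].

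**Lemma 4.** The tip of a dart is determined by $S$ and the ordered triple of its other vertices.

*Proof.* Suppose that $a,v,b,z$ and $a,v',b,z$ are darts with tips $v\ne v'$. Both tips lie in the triangle $abz$. Emptiness forces $v'$ into the interior of $avb$ and $v$ into the interior of $av'b$, which is impossible. ∎

A *fan* at $v$ is a sequence of empty, counterclockwise triangles $vx_0x_1,\dots,vx_{d-1}x_d$ spanned by $S$. Its *angle* is the sum of their angles at $v$. By general position, this angle is never $\pi$.

**Lemma 5.** If a fan at $v$ has angle greater than $\pi$, then $v$ is the tip of a dart whose other vertices are among the $x_i$ and which lies in the union of the triangles.

*Proof.* Among all such fans inside this union and using these vertices, take one with $d$ minimal. If $d=2$, it is a dart.

Suppose $d\ge3$. By minimality, any two consecutive triangles have total angle less than $\pi$ at $v$. If the two angles at some $x_i$, $0<i<d$, sum to less than $\pi$, then these two triangles form a convex quadrilateral. We could replace them by $vx_{i-1}x_{i+1}$, contradicting minimality. Hence the sum of all angles of the $d$ triangles exceeds $\pi+(d-1)\pi$, which is absurd. ∎

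For $T\subseteq S$, call $p\in T$ *pinned in $T$* if it is the tip of a dart with all vertices in $T$. Let $\kappa(T)$ be the number of pinned points. Triangulating a hole and applying Lemma 5 shows that its reflex vertices are pinned in its vertex set.

## 3. Recovering reflex vertices

**Lemma 6.** The reflex vertices of an empty pseudo-triangle $\Delta$ can be split into two parts, one possibly empty, so that each part can be recovered from the other part and the corners. The recovery uses $S$, the combinatorial description of $\Delta$ and of the split, and $O(1)$ further bits. If $\Delta$ has $\rho\ge2$ reflex vertices, the two recoveries together use at most $2\rho$ corners, counted with multiplicity.

*Proof.* Let the corners be $a,b,c$. Let the *pockets* $K_{ab},K_{bc},K_{ca}$ be the convex hulls of the three sides of $\Delta$. Each point of $S$ in the interior of $abc$ lies in exactly one pocket. There are two basic recovery rules; for the use of lines through the corners, compare [7].

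**(a)** If two sides are known, so is the third. Its pocket is the convex hull of its two corners and the remaining interior points.

**(b)** Suppose that at each corner we know a line through the interior of the angle of $\Delta$. Then all sides are known. For example, an interior point lies in $K_{ab}$ exactly when it is on the $b$-side of the line at $a$ and on the $a$-side of the line at $b$. A known edge at a corner supplies such a line, by a sufficiently small rotation.

If at most two sides contain reflex vertices, split the vertices according to their sides and use (a).

Suppose all three sides contain reflex vertices and $\rho\ge4$. For each corner, join its two neighbours. These three edges form a forest. Split the vertices by a proper 2-colouring of this forest. Each part then supplies an edge at every corner, so (b) applies.

It remains to consider single reflex vertices $x,y,z$ on the sides $ab,ac,bc$, respectively. In the angular order around $a$ from $b$ to $c$, the point $x$ precedes $y$. Let one part consist of the middle one of $x,y,z$ in this order. It is recovered from the other two by (a). For the converse there are three cases.

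* If the middle vertex is $z$, apply (b) with the line $az$ and the edges $bz$ and $cz$.
* If it is $x$, consider the interior points outside $K_{ab}$ that lie strictly on the $b$-side of the line $ax$. They all lie in $K_{bc}$, and they include $z$. So $z$ is the one farthest from the line $bc$. Now (a) gives $y$.
* The case of $y$ is symmetric.

The bound on corners is immediate if $\rho\ge3$ or if one part is empty. Suppose $\rho=2$ and the reflex vertices lie on different sides. By Lemma 5, each is the tip of a dart inside $\Delta$ spanned by vertices of $\Delta$. This dart cannot use all three corners, because $\Delta$ contains only one side of the triangle $abc$. By Lemma 4, each reflex vertex is therefore recovered from the other one and two corners. ∎

A *decoder* is a rule that takes $S$ and a sequence of its points, and returns a subset of $S$.

**Proposition 7.** For each $r\ge1$ there is a list of $2^{O(r)}$ decoders with the following property. Let $P$ be a hole whose set $R$ of reflex vertices has size $r$. Then there are $A\subseteq R$ and a set $M$ of convex vertices of $P$ such that
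$$|M|+2r\le6|A|,\tag{1}$$
and some decoder in the list returns $R$ from a suitable ordering of $M\cup(R\setminus A)$.

*Proof.* Cut $P$ into pseudo-triangles, called faces, so that each $v\in R$ is reflex in exactly one face, its *owner*. Split the reflex vertices of each face as in Lemma 6.

Root the dual tree, and order the faces so that parents precede children. In this order, give the two parts of each face $\Delta$ the colours $0$ and $1$, subject to one rule. If one end of the diagonal between $\Delta$ and its parent is owned by $\Delta$, and the other end is owned by an earlier face, give these two ends different colours.

Fix a colour $i$. Draw an arc $\Delta\to\Delta'$ if a corner of $\Delta$ has colour $i$ and is owned by $\Delta'$. We claim that this digraph is acyclic. Otherwise, let $\Delta$ be the latest face on a directed cycle. It has a corner $y$ of colour $i$ owned by an earlier face. It also owns a vertex $x$ of colour $i$ that is a corner of an earlier face. All earlier faces lie beyond the parent diagonal of $\Delta$, so that diagonal is $xy$. This contradicts the colouring rule.

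Call a face *special* if it is a dart whose three corners are convex vertices of $P$. Let $f$ be the number of special faces. Let $A_i$ consist of the vertices of colour $i$ and the tips of all special faces. Let $M_i$ consist of the convex vertices of $P$ used as corners when Lemma 6 recovers these vertices.

The set $A_i$ can be recovered from $M_i\cup(R\setminus A_i)$. First recover the tips of the special faces. Then treat the other faces, each after its out-neighbours in the digraph.

A special face contributes at most $6$ to $|M_0|+|M_1|$. Any other face with $\rho$ reflex vertices contributes at most $2\rho$; for $\rho=1$ this holds because one of its corners is in $R$. Therefore
$$|A_0|+|A_1|=r+f,\qquad |M_0|+|M_1|\le2(r-f)+6f.$$
It follows that $\sum_i(|M_i|+2r)\le6r+4f\le6\sum_i|A_i|$. So (1) holds for at least one $i$.

It remains to count decoders. The faces that own vertices have at most $4r$ vertices in total, counted with multiplicity. Number their distinct vertices in order along $P$. The faces form a non-crossing family on this cyclically ordered set, and there are $2^{O(r)}$ such families. The corners, the splits, membership in $A,R,M$, and the extra bits of Lemma 6 take $O(r)$ further bits. These data specify the decoder. ∎

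One of $A_0,A_1$ has at least $r/2$ elements. So the proof also shows that, for fixed $k$, there are $O(n^{k-\lceil r/2\rceil})$ $k$-holes with $r$ reflex vertices. This refines the bound $O(n^{k-1})$ for non-convex holes in [1].

## 4. Holes with prescribed reflex vertices

**Proposition 8.** Let $R\subseteq T\subseteq S$, with $|T|=k$ and $|R|=r\ge1$. At most $2^{O(\kappa(T))}k^r$ holes have vertex set $T$ and set of reflex vertices $R$.

We may assume that such a hole exists, so $r\le\kappa(T)$. If $r=1$, the reflex vertex sees all other vertices. They then occur in radial order around it, and there are at most $k$ choices for the first one. From now on, $r\ge2$.

### 4.1 Frames and labels

A *spiral* is a simple polygon with a distinguished boundary path $q_0,\dots,q_s$, where $s\ge1$, whose reflex vertices are exactly $q_1,\dots,q_{s-1}$. These vertices are its *bends*. We direct the path so that the polygon is on its left. The path then turns right at every bend. "Left of" and "right of" a directed edge always refer to its supporting line, and are strict.

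**Lemma 9.** Let $p$ be a vertex of a spiral that is not on its path. Let $pq_i$ and $pq_j$ be the first segments of the geodesics from $p$ to $q_0$ and to $q_s$, respectively. Then:

1. $i<j$, and for $i\le h<j$ the point $p$ is left of $q_hq_{h+1}$ and the triangle $pq_hq_{h+1}$ lies in the spiral.
2. $p$ is right of $q_{i-1}q_i$ if $i>0$, and right of $q_jq_{j+1}$ if $j<s$.
3. Along the other boundary path from $q_0$ to $q_s$, the vertices $p$ occur in order of increasing $i$, with ties ordered by decreasing angle $\angle q_{i+1}q_ip$.

*Proof.* The distinguished path is a geodesic. So each geodesic from $p$ to one of its ends consists of a single segment followed by part of the path. Local shortness gives statement 2.

The segment $pq_i$ is an edge or a diagonal, and the geodesic to $q_s$ stays on the side containing $q_s$. Hence $j\ge i$. Equality would require either two angles greater than $\pi$ at $q_i$ or a geodesic bending at a convex vertex. So $i<j$. The polygon $p,q_i,\dots,q_j$ is then a pseudo-triangle with two straight sides at $p$, which gives statement 1.

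If $p'$ comes after $p$, its geodesic to $q_0$ meets the segment $pq_i$. By uniqueness it passes through $q_i$, so the index of $p'$ is at least $i$. Vertices visible from $q_i$ occur along the boundary in angular order. This proves statement 3. ∎

The *label* of $p$ is the directed edge $q_iq_{i+1}$.

For each hole $P$ under consideration, fix a maximal non-crossing set $G$ of edges and diagonals with both ends in $R$. The diagonals cut $P$ into faces. In any face, a geodesic between two points of $R$ bends only at points of $R$. By maximality it uses no diagonal of the face. Consequently, each face is either a triangle with vertices in $R$, or a spiral whose path consists exactly of its vertices in $R$. In particular, $G$ is a connected graph on $R$.

The *frame* of $P$ consists of $G$ and the directed paths of the spirals. Each directed edge lies in at most one path, and each point is a bend of at most one spiral. By Lemma 9(3), the frame and the labels of $T\setminus R$ determine $P$.

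Let $\beta$ be the total number of bends. Extend $G$ to a triangulation of $P$, which has $2k-3$ edges. A spiral with $s-1$ bends and $\ell$ vertices outside $R$ contributes $2\ell+s-1$ edges outside $G$. Summing gives
$$|G|=2r-3-\beta.\tag{2}$$

**Lemma 10.** For fixed $X\subseteq T\setminus R$, there are $2^{O(r+|X|)}$ possibilities for the frame together with the labels of $X$.

*Proof.* Add to $G$ the segment from each $p\in X$ to the tail $q_i$ of its label. This gives a plane graph on $R\cup X$. The label of $p$ is the first edge of $G$ clockwise from $q_ip$ at $q_i$.

To specify the paths, mark their directed edges and their first edges. The predecessor of any other marked edge is the next edge of $G$ counterclockwise at its tail. Now apply [4]. ∎

### 4.2 Shattering

Let $\mathcal F$ be a finite family of functions on a finite set $V$. A *cube* of $\mathcal F$ is a set $D\subseteq V$, with two distinct values specified for each $p\in D$, such that all $2^{|D|}$ choices of these values extend to members of $\mathcal F$. The next lemma is a multivalued form of the Sauer–Shelah–Pajor lemma; see [6, 8, 9].

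**Lemma 11.** The family $\mathcal F$ has at least $|\mathcal F|$ cubes.

*Proof.* Use induction on $|V|$; the case $V=\emptyset$ is clear. Fix $p\in V$. Let $\mathcal F'$ be the family of restrictions to $V\setminus\{p\}$. Let $\mathcal F_{ab}$ consist of the restrictions that extend with both values $a\ne b$ at $p$. Since $m\le1+\binom m2$ for $m\ge1$, we have
$$|\mathcal F|\le|\mathcal F'|+\sum_{\{a,b\}}|\mathcal F_{ab}|.$$
The cubes of $\mathcal F'$, and the cubes of each $\mathcal F_{ab}$ extended by $(p,\{a,b\})$, are distinct cubes of $\mathcal F$. ∎

Fix a frame and the labels of the pinned points outside $R$. Let $\mathcal F$ be the resulting family of label functions on the unpinned points of $T$.

**Lemma 12.** Every cube of $\mathcal F$ has $|D|\le r$.

*Proof.* An *atom* is a point of $D$ together with one of its two labels. A hole of the family *realizes* the atom if it gives this label to this point. Any atoms with distinct points are realized by a common hole. We construct a plane graph $\Gamma\supseteq G$ on $R\cup D$ and count its edges.

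**Construction.** For each path $q_0,\dots,q_s$ of the frame, order the atoms whose labels lie on it by the rule of Lemma 9(3). Consider an atom $(p,q_iq_{i+1})$. If the next atom is $(p',q_{i'}q_{i'+1})$, define its *route* as
$$(z_0,\dots,z_t)=(q_i,\dots,q_{i'},p').$$
For the last atom, the route is $(q_i,\dots,q_s)$. The inner vertices of a route are bends, and each bend is an inner vertex of at most one route.

The point $p$ is left of $z_0z_1$. Let $d\ge1$ be maximal such that $p$ is left of each of $z_0z_1,\dots,z_{d-1}z_d$. Draw the segments $pz_0,\dots,pz_d$, and call the bends $z_1,\dots,z_{d-1}$ *covered*. Let $\Gamma$ be the union of $G$ and all drawn segments.

Let $u$ be the number of uncovered bends. There are $2|D|$ atoms, so we have drawn
$$4|D|+\beta-u\tag{3}$$
segments, counted with multiplicity.

**Step 1: $\Gamma$ is plane.** Each drawn segment is an edge or diagonal of its spiral in every hole realizing the atoms at its ends. Moreover, each triangle $pz_{h-1}z_h$ with $h\le d$ is empty.

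For $z_h\in R$, both claims follow from Lemma 9(1,2). For $z_h=p'$, take any hole realizing both atoms and cut the spiral along $q_{i'}p'$. By Lemma 9(2), the part containing $p$ is a spiral with path $q_0,\dots,q_{i'},p'$. Apply Lemma 9 to this part.

Segments with a common end do not cross. For two segments with four distinct ends, take a hole realizing all their atoms. They do not cross if one belongs to $G$ or if they belong to different spirals.

Suppose they belong to the same spiral. A segment drawn for an atom ends at the next atom or at some $q_h$ with $h\le i'$. A segment drawn for a later atom ends at a still later atom or at some $q_h$ with $h\ge i'$. Thus the four ends do not interlace along the boundary, and the segments do not cross.

**Step 2: uncovered bends are pointed.** Let $q_l$ be uncovered. Let $y$ be the point of the first atom with label $q_lq_{l+1}$, or let $y=q_{l+1}$ if there is no such atom. By Lemma 9, all directions at $q_l$ that point left of $q_ly$ lie inside the angle of the spiral at $q_l$. We show that no edge of $\Gamma$ leaves $q_l$ in such a direction.

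Edges of $G$ do not enter this angle. By Step 1, neither do segments drawn for other spirals. Atoms with label $q_lq_{l+1}$ are not left of $q_ly$, by their order. Atoms with later labels are not joined to $q_l$.

An atom with an earlier label can be joined to $q_l$ only if $q_l=z_h$ is an inner vertex of its route. In that case $y=z_{h+1}$. Since $q_l$ is uncovered, $h=d$. By the maximality of $d$, the point of this atom is not left of $q_ly$.

So an open half-plane at $q_l$ contains no incident edge. By general position, $q_l$ is pointed.

**Step 3: repeated segments.** The segments incident to an atom at $p$ form a fan at $p$. It consists of the triangles $pz_{h-1}z_h$, preceded by the last triangle of the previous atom if that atom is joined to this one. All edges of these triangles belong to $\Gamma$, and each triangle has a vertex in $R$.

Since $p$ is not pinned, Lemma 5 shows that every fan at $p$ with vertices in $T$ has angle less than $\pi$. In particular, a segment at $p$ is drawn at most twice, once in the fan of each atom at $p$.

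Suppose the two fans share a segment. Combine the wider of their two parts before this segment with the wider of their two parts after it. This is a fan whose angle contains every edge at $p$. Hence $p$ is pointed.

We claim that the two fans cannot share two segments. If they did, both would have a triangle on the counterclockwise side of the first shared segment. These two triangles are empty and their edges do not cross, so they coincide. Call the common triangle $pxq$, where $q\in R$.

First suppose that both atoms at $p$ belong to the same spiral, with labels $q_iq_{i+1}$ and $q_jq_{j+1}$, where $i<j$. Then $q=q_l$ for some $l\ge j$. Since the first atom is joined to $q_l$, the point $p$ is left of $q_{j-1}q_j$. Lemma 9(2), applied to the second atom, says that it is right of this edge. This is a contradiction.

So the atoms belong to different spirals $F_1$ and $F_2$. If $x\in R$, their paths share a directed edge, which is impossible. Hence $x\in D$, and each of $p,x$ has an atom in each of $F_1,F_2$ that is joined to $q$. Rotate a ray about $q$, starting from a path edge of $F_1$ and turning into $F_1$. This rotation depends only on the frame. In a hole realizing the atom of $p$ in $F_1$ and that of $x$ in $F_2$, the ray meets $p$ before $x$. In a hole realizing the other two atoms, it meets $x$ before $p$. This contradiction proves the claim.

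**Counting.** Let $\sigma$ be the number of segments drawn twice. Each has an end in $D$, so by Step 3 at least $\sigma$ points of $D$ are pointed. Together with Step 2, this gives at least $u+\sigma$ pointed vertices. By (2), (3) and the edge bound,
$$2r-3+4|D|-u-\sigma=|E(\Gamma)|\le3(r+|D|)-3-(u+\sigma).$$
Hence $|D|\le r$. ∎

*Proof of Proposition 8.* By Lemma 10, there are $2^{O(\kappa(T))}$ choices for the frame and the labels of the pinned points. Fix one. By Lemma 12, there are at most $(k+1)^r$ choices for the set $D$ of a cube. A cube on $D$ is specified by two realizable labelings of $D$, so Lemma 10 leaves $2^{O(r)}$ cubes for each $D$. Lemma 11 completes the proof. ∎

## 5. Proof of Theorem 1

Group the non-convex $k$-holes by their pair $(T,R)$ of vertex set and reflex set. For each pair that occurs, choose one hole and apply Proposition 7. Put $j=|A|\ge1$.

Start with $K=R\cup M$. While some point $p$ pinned in $T$ lies outside $K$, choose a dart in $T$ with tip $p$ and add its four vertices to $K$. Let $p_1,\dots,p_s$ be the tips chosen, and put
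$$t=j+s,\qquad T'=T\setminus\big(A\cup\{p_1,\dots,p_s\}\big).$$
By (1), we have $\kappa(T)\le r+|M|+4s=O(t)$.

Every deleted point is pinned, so it is interior to the convex hull of $T$. Thus $T'$ has the same convex hull as $T$. A deleted point lies in a triangle spanned by $T'$, so $T'$ is a bad set of size $k-t$.

For given $t$, the following data determine $(T,R)$.

1. The set $T'$, for which there are at most $b_{k-t}$ choices.
2. The numbers $r,j,|M|,s$ and the decoder, with $2^{O(t)}$ choices.
3. The ordered list $M\cup(R\setminus A)\subseteq T'$, with at most $k^{|M|+r-j}$ choices. This determines $R$.
4. For each $p_i$ in turn, the other three vertices of its dart. They lie in $T'\cup R\cup\{p_1,\dots,p_{i-1}\}$ and determine $p_i$ by Lemma 4. There are at most $k^{3s}$ choices in total.

By Proposition 8, each pair accounts for at most $2^{O(t)}k^r$ holes. By (1), the total exponent of $k$ is
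$$|M|+2r-j+3s\le5j+3s\le5t.$$
Hence, for an absolute constant $C_1\ge1$, the number of non-convex $k$-holes is at most
$$\sum_{t=1}^{k-3}(C_1k^5)^t\,b_{k-t}.$$

Supersets of bad sets are bad, so $(n-i)b_i\le(i+1)b_{i+1}$. For $n\ge2k$, this gives $b_{k-t}\le(2k/n)^tb_k$. With $C=4C_1$ and $n>Ck^6$, the sum is therefore at most
$$b_k\sum_{t\ge1}\Big(\frac{2C_1k^6}{n}\Big)^t\le\frac{Ck^6}{n}\,b_k.$$
Adding the $\binom nk-b_k$ convex holes proves the inequality. If $S$ is not in convex position, then $b_k>0$, which gives the statement about equality. ∎

## 6. Proof of Theorem 2

We construct holes shaped like the letter E, whose middle arm is a chain of diamonds. Each diamond costs one pair of consecutive points and gains two freely chosen vertices.

Let $t=\lceil36\ln k\rceil$, and suppose $k\le n\le k^4/(10^4t^3)$.

**The points.** Let $\varepsilon>0$ be sufficiently small in terms of $t$. Let $\gamma^\pm$ be the curves $y=\pm(1+\varepsilon x^2)$. For $1\le i\le t$, take three clusters:

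* $U_i\subset\gamma^+$ and $L_i\subset\gamma^-$, both with $i-\frac23\le x\le i-\frac13$;
* $B_i$ on the short arc $x=i-y^2$, $|y|\le\varepsilon$.

Distribute $n-9$ points as evenly as possible among these $3t$ clusters. Add nine fixed points:

* $s^\pm=(-3,\pm2)$ and $z=(t+1,0)$;
* $u^\pm,w^\pm\in\gamma^\pm$, with abscissae $-1$ and $t+1$, respectively;
* the pair $e_0=\{(0,\varepsilon),(0,-\varepsilon)\}$.

**The holes.** For each $i$, choose $a_i\in U_i$, $c_i\in L_i$, and a pair $e_i$ of consecutive points of $B_i$. Then choose any $k$-set $T$ containing these $4t$ points and the nine fixed points. Form the following convex polygons:

* the *spine*, with vertices $s^\pm,u^\pm$ and $e_0$;
* the *top arm*, with vertex set $\{s^+\}\cup\big((T\cap\gamma^+)\setminus\{a_1,\dots,a_t\}\big)$;
* the *bottom arm*, defined in the same way from $s^-$, $\gamma^-$ and the $c_i$;
* the *diamonds* $D_i$, with vertex sets $e_{i-1}\cup\{a_i,c_i\}\cup(T\cap B_i)$;
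* the triangle $D_{t+1}$, with vertex set $e_t\cup\{z\}$.

In the relevant range, the curves $\gamma^\pm$ are nearly horizontal and the short arcs are nearly vertical. Hence each listed vertex set is in convex position. This stays true if an arm receives all points of its curve, or if $D_i$ receives all of $B_i$. In particular, the arms are empty. The spine is empty because all other points have $x>0$.

The tangent to $\gamma^+$ at $a_i$ has $D_i$ weakly below it. The top arm and all other points of $\gamma^+$ are strictly above it. The analogous statement holds at $c_i$. The line through $e_i$ separates $D_i$ from $D_{i+1}$, where $D_0$ denotes the spine. All points of $B_i\setminus e_i$ lie strictly to the left of this line, because the pair is consecutive. Non-consecutive $D_i$ have disjoint $x$-ranges.

Thus all pieces are empty. They meet only along the pairwise disjoint edges $s^+u^+$, $s^-u^-$ and $e_0,\dots,e_t$, and they are glued in the pattern of a tree. Their union is a hole with vertex set $T$.

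Different choices give different holes. Indeed, $a_i$ and $c_i$ are the only vertices of $U_i$ and $L_i$ with neighbours in $|y|\le\varepsilon$. The pair $e_i$ consists of the vertices of $B_i$ adjacent to $a_{i+1}$ or $c_{i+1}$, or to $z$ when $i=t$. A sufficiently small perturbation puts the set in general position and preserves all these holes.

**The count.** For large $k$, each cluster has at least $n/(6t)+1$ points, and $4t+9\le k/2$. Therefore
$$\frac{H_k(S)}{\binom nk}\ge\Big(\frac n{6t}\Big)^{3t}\,\frac{\binom{n-4t-9}{k-4t-9}}{\binom nk}\ge\Big(\frac n{6t}\Big)^{3t}\Big(\frac k{2n}\Big)^{4t+9}\ge\Big(\frac{k^4}{3456\,t^3n}\Big)^tn^{-9}.$$
Since $10^4/3456>e$ and $n\le k^4$, the last expression exceeds $e^tk^{-36}\ge1$. ∎

## 7. Proof of Theorem 3

Let $Q$ be the unit square and let $n\ge2k$. Constants may now depend on $k$. A fixed polygon in $Q$ of area $\alpha$ avoids $n-k$ random points with probability at most $e^{-n\alpha/2}$.

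Triangulate each hole and root the triangulation at a boundary edge of an ear. This gives a binary tree $\tau$ with $k-2$ nodes. Let $g(\tau)$ be the number of nodes with two children. The unrooted dual tree has $g(\tau)+2$ leaves, so $g(\tau)\le\lfloor k/2\rfloor-2$.

Put $f_\emptyset=1$. For a binary tree $\tau$ with subtrees $\tau_1,\tau_2$, put
$$f_\tau(p,q)=n\int_Q e^{-n\,\mathrm{area}(pqz)/2}\,f_{\tau_1}(p,z)\,f_{\tau_2}(z,q)\,dz.$$
The area of a hole is the sum of the areas of its triangles. Hence
$$\mathbb E H_k\le n^2\sum_\tau\iint_{Q^2}f_\tau(p,q)\,dp\,dq,\tag{4}$$
where the sum is over the $O(1)$ trees described above.

Write $\ell=|p-q|$. We claim that every nonempty binary tree satisfies
$$f_\tau(p,q)=O\big(n^{g(\tau)/2}(\log n)^{|\tau|-1}/\ell\big).\tag{5}$$
Let $y$ be the distance from $z$ to the line $pq$, and let $d\mu=ne^{-n\ell y/4}\,dz$ on $Q$. By induction, (5) follows from three estimates, which correspond to a root with zero, one or two children:
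$$\int d\mu=O\Big(\frac1\ell\Big),\qquad\int\frac{d\mu}{|z-p|}=O\Big(\frac{\log n}\ell\Big),\qquad\int\frac{d\mu}{|z-p||z-q|}=O\Big(\frac{\sqrt n\log n}\ell\Big).$$

The first estimate is immediate. For the second, integrating $1/|z-p|$ parallel to $pq$ gives $O(\log(4/y))$. The range $y\ge1/n$ then contributes $O((\log n)/\ell)$, and the range $y<1/n$ contributes $O(\log n)$.

For the third estimate, first suppose $\ell\ge n^{-1/2}$. The triangle inequality gives
$$\frac1{|z-p||z-q|}\le\frac1\ell\Big(\frac1{|z-p|}+\frac1{|z-q|}\Big),$$
so the second estimate applies. If $\ell<n^{-1/2}$, drop the exponential. The integral is then $O(n\log(4/\ell))=O(\sqrt n(\log n)/\ell)$.

Finally, $1/|p-q|$ is integrable on $Q^2$. So (4) and (5) give
$$\mathbb E H_k=O\big(n^{2+(\lfloor k/2\rfloor-2)/2}\log^{k-3}n\big),$$
which is the claimed bound. ∎
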